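\documentclass[letter]{ptptex}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\mathrm{Var}}

\title{Self-Averaging of the Specific Heat and Gaussian Fluctuations
in an Extended $\pm J$ Ising Spin Glass Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{For the Ising spin glass with $\pm J_1$ and $\pm J_2$ interactions,
gauge symmetry is known to give the mean energy and an upper bound on the mean
specific heat under the Nishimori condition. We prove that the specific heat
per bond of a single sample converges in the mean to a positive constant, and
that the thermal and sample-to-sample fluctuations of the energy are both
asymptotically Gaussian. This holds for free and for fixed boundaries, on every
periodic lattice in every dimension, and at every point satisfying the
Nishimori condition, including the multicritical point. No decay of
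correlations is assumed. The limit is given by a variational formula over
finite clusters. The Gaussian laws extend to all local gauge-invariant
observables, and to the conventional $\pm J$, diluted and Gaussian models. For
the conventional $\pm J$ model on the hypercubic lattice we also find the exact
leading term of the specific heat at low temperature.}

\begin{document}
\maketitle

Little is known rigorously about short-range spin glasses at a phase
transition. Gauge symmetry is one of the few sources of exact information,
because the Nishimori line is expected to pass through the multicritical point
\cite{LH}. On this line the mean energy is known exactly and the mean specific
heat is bounded \cite{N1,N2}. Yamaguchi \cite{Y} worked out these results for
the extended $\pm J$ model of Ref.~\citen{AMMP}, which has two interaction
strengths.

The bound shows that the specific heat does not diverge. It does not show that
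the specific heat has a thermodynamic limit, or that different samples have the
same specific heat. The second property, self-averaging, has been relied on in
numerical work near the multicritical point \cite{NFO}, whereas the rigorous
result of Ref.~\citen{CGN} concerns the energy itself. Central limit theorems
are known for the energy and the overlap in mean-field models \cite{CC,CCM},
and for the free energy of the random-field model \cite{Ch}. An exact specific
heat on the Nishimori line was recently found for a model with specially
correlated disorder \cite{N3}. In this Letter we treat independent disorder on
finite-dimensional lattices. We prove the existence of the limit,
self-averaging and the central limit theorems, with no exceptional temperatures.

Let $\Lambda$ be a finite set of bonds of a lattice, and let $N_B=|\Lambda|$.
The Hamiltonian is
\begin{equation}
 {\cal H}=-\sum_{e\in\Lambda}X_e ,\qquad
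 X_e=J_eS_iS_j\quad\text{for } e=\langle i,j\rangle ,
\end{equation}
with $S_i=\pm1$. With a free boundary all spins are summed over. With a fixed
boundary, marked by a superscript $+$, the spins that touch a bond outside
$\Lambda$ are set to $+1$; the other sites are called interior. The $J_e$ are
independent with a common law $P$. In the extended $\pm J$ model,
\begin{equation}
 P=p\,\delta_{J}+q\,\delta_{-J}+r\,\delta_{aJ}+u\,\delta_{-aJ},\qquad
 \beta J=\frac12\ln\frac pq ,\qquad a=\frac{\ln(r/u)}{\ln(p/q)} ,
 \label{eq:model}
\end{equation}
where $p>q>0$, $r,u>0$, and $\beta$ is the inverse temperature. The last two
equations are the conditions imposed in Ref.~\citen{Y}. Unless we say
otherwise, we use only that $P\ne\delta_0$ has a finite second moment and obeys
the Nishimori condition
\begin{equation}
 P(-dJ_e)=e^{-2\beta J_e}P(dJ_e),\qquad 0<\beta<\infty .
 \label{eq:NC}
\end{equation}
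We write $\langle\ \rangle$ for the thermal average and $[\ ]$ for the average
over the $J_e$. The specific heat of a sample and its mean are
\begin{equation}
 C_J(\Lambda)=k_B\beta^2\bigl(\langle{\cal H}^2\rangle
 -\langle{\cal H}\rangle^2\bigr),\qquad C(\Lambda)=[C_J(\Lambda)] .
\end{equation}

We use gauge symmetry in the following form, which is a version of the Bayesian
reading of the Nishimori line \cite{Iba}. Let $\E$ be the expectation under
which the $X_e$ are independent with law $P$, and let $\|\cdot\|$ be its $L^2$
norm. Let $\F_\Lambda$ be the $\sigma$-field generated by the functions of
$(X_e)_{e\in\Lambda}$ that are invariant under all gauge transformations
\begin{equation}
 X_{\langle i,j\rangle}\to X_{\langle i,j\rangle}\sigma_i\sigma_j ,
 \qquad \sigma_i=\pm1 .
\end{equation}
It records the bond strengths and the frustration of the loops. Define
$\F^+_\Lambda\supset\F_\Lambda$ in the same way, allowing $\sigma_i=-1$ only at
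interior sites. As the spins vary, $X$ runs over the gauge orbit of $(J_e)$
with weights proportional to $\exp(\beta\sum_eX_e)$. By Eq.~(\ref{eq:NC}), the
product measure conditioned on that orbit has the same weights. Hence, for a
function $F$ of $X$,
\begin{equation}
 \langle F\rangle=\E(F\,|\,\F_\Lambda),\qquad
 \langle F\rangle^+=\E(F\,|\,\F^+_\Lambda),
 \label{eq:cond}
\end{equation}
where the right-hand sides are evaluated at $X_e=J_e$. This gives the known
energy $[\langle{\cal H}\rangle]=-N_B[J_e]$ and the known sum rule \cite{NFO}
\begin{equation}
 C(\Lambda)=k_B\beta^2\bigl(N_B\Var\,J_e-\Var\,\langle{\cal H}\rangle\bigr).
 \label{eq:sum}
\end{equation}
The bound of Refs.~\citen{N1,Y} is obtained by discarding the last term.

We now state the main result. A periodic lattice is a locally finite graph on
which $\mathbb Z^d$ acts freely with finitely many orbits of sites. Its bonds
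are divided into finite cells, which are translates of each other and are
labelled by $\mathbb Z^d$. The thermodynamic limit is taken along any van Hove
sequence. This means that, for each $R$, a vanishing fraction of the bonds of
$\Lambda$ lie within distance $R$ of a cell not contained in $\Lambda$.

Take finitely many square-integrable functions, each depending on finitely many
$X_e$, and let $\Phi$ be the sum of all their translates supported in
$\Lambda$. We call $\Phi$ a local observable. It is invariant under the joint
gauge transformation of spins and interactions, and the energy is an example.
The limit $\Gamma=\lim\Var\,\Phi/N_B$, with the variance taken under $\E$, is a
finite sum of covariances. Let $\mu_J$ be the thermal distribution of
$(\Phi-\langle\Phi\rangle)/\sqrt{N_B}$ in one sample. Let $\bar\mu$ be the
distribution of $(\langle\Phi\rangle-[\langle\Phi\rangle])/\sqrt{N_B}$ over
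samples. Let ${\cal N}(\gamma)$ be the centered Gaussian law of variance
$\gamma\ge0$, and let $d_2$ be the quadratic Wasserstein distance. Convergence
in $d_2$ means weak convergence together with convergence of second moments.

{\it For every periodic lattice, every $P$ and $\beta$ as above, and every local
observable, there is a constant $\gamma$, independent of the van Hove sequence,
such that}
\begin{align}
 \bigl[d_2\bigl(\mu_J,{\cal N}(\gamma)\bigr)^2\bigr]&\to0 ,\label{eq:main1}\\
 d_2\bigl(\bar\mu,{\cal N}(\Gamma-\gamma)\bigr)&\to0 .\label{eq:main2}
\end{align}
{\it The same holds for a fixed boundary with a constant $\gamma^+\le\gamma$.
In particular the specific heat converges and is self-averaging,}
\begin{equation}
 \Bigl[\,\Bigl|\frac{C_J(\Lambda)}{N_B}-c\,\Bigr|\,\Bigr]\to0,\qquad
 \Bigl[\,\Bigl|\frac{C^+_J(\Lambda)}{N_B}-c^+\Bigr|\,\Bigr]\to0 .
 \label{eq:main3}
\end{equation}
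{\it With $A$ running over the finite unions of cells, the limits satisfy}
\begin{equation}
 0<c^+=\sup_A\frac{C^+(A)}{|A|}\ \le\ \inf_A\frac{C(A)}{|A|}=c .
 \label{eq:main4}
\end{equation}

The proof has three parts. We first prove a subadditivity inequality. We use it
to show that $\langle\Phi\rangle$ is close to a sum of independent block terms.
We then show that this approximation survives the addition of weak noise, which
determines the whole thermal distribution.

The inequality holds on any graph. Let $W=\sum_xw_x$, where the $w_x$ are
square-integrable functions of disjoint groups $x$ of bonds. For
$\Lambda'\subset\Lambda$, let $W_{\Lambda'}$ be the sum over the groups
contained in $\Lambda'$, and put
\begin{equation}
 V(\Lambda')=\Var\,\E(W_{\Lambda'}|\F_{\Lambda'}),\qquad
 G(\Lambda')=\E\,\Var(W_{\Lambda'}|\F_{\Lambda'})
 =\Var\,W_{\Lambda'}-V(\Lambda').
\end{equation}
Define $G^+\le G$ by using $\F^+$ in place of $\F$. Let
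$\Lambda_\alpha\subset\Lambda$ be unions of groups, with weights
$\lambda_\alpha\ge0$ whose total on each group is at most one. We claim that
\begin{equation}
 V(\Lambda)\ge\sum_\alpha\lambda_\alpha V(\Lambda_\alpha),\qquad
 G^+(\Lambda)\ge\sum_\alpha\lambda_\alpha G^+(\Lambda_\alpha).
 \label{eq:super}
\end{equation}

Both $V(\Lambda)$ and $G^+(\Lambda)$ have the form $\|\Pi_\Lambda W\|^2$, where
$\Pi_\Lambda$ is the orthogonal projection on a space ${\cal K}(\Lambda)$ of
centered functions of the bonds of $\Lambda$. For $V$, this space consists of
the centered $\F_\Lambda$-measurable functions. For $G^+$, it consists of the
functions orthogonal to all $\F^+_\Lambda$-measurable ones. In both cases
${\cal K}(\Lambda_\alpha)\subset{\cal K}(\Lambda)$. In the second case the
reason is that an $\F^+_\Lambda$-measurable function becomes
$\F^+_{\Lambda_\alpha}$-measurable when the $X_e$ outside $\Lambda_\alpha$ are
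frozen.

Put $f_\alpha=\Pi_{\Lambda_\alpha}W_{\Lambda_\alpha}$ and
$f=\sum_\alpha\lambda_\alpha f_\alpha\in{\cal K}(\Lambda)$. Then
\begin{equation}
 \E(fW)=\sum_\alpha\lambda_\alpha\|f_\alpha\|^2\ge\|f\|^2 .
\end{equation}
The equality follows from independence. The inequality is the variance drop
lemma \cite{Ho,MB}. To see it, expand each $f_\alpha$ into its orthogonal
Hoeffding components, which are indexed by nonempty sets of groups. The
$\Lambda_\alpha$ containing a given such set have total weight at most one, so
the Cauchy--Schwarz inequality applies to each component. Now
$\E(fW)\le\|f\|\,\|\Pi_\Lambda W\|$ proves Eq.~(\ref{eq:super}). For the
energy, with weights whose total on each bond is exactly one, we obtain
\begin{equation}
 \sum_\alpha\lambda_\alpha C^+(\Lambda_\alpha)\le C^+(\Lambda)\le C(\Lambda)
 \le\sum_\alpha\lambda_\alpha C(\Lambda_\alpha).
 \label{eq:Csub}
\end{equation}

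We return to a periodic lattice. Let $w$ be a function of one cell, and let $W$
be the sum of its translates over the cells contained in $\Lambda$. Let $B_L$
be a cube of $L^d$ cells, and let $A$ be a union of $n$ cells. Give the weight
$1/n$ to every translate of $A$ inside $B_L$. Equation~(\ref{eq:super}) yields
$\liminf_LV(B_L)/|B_L|\ge V(A)/|A|$. Hence
\begin{equation}
 \lim\frac{V(\Lambda)}{N_B}=\sup_A\frac{V(A)}{|A|}=:v,\qquad
 \lim\frac{G^+(\Lambda)}{N_B}=\sup_A\frac{G^+(A)}{|A|}=:\gamma^+
 \label{eq:lim}
\end{equation}
along cubes, the argument for $G^+$ being the same. Packing disjoint copies of
$B_L$ into $\Lambda$ extends this to van Hove sequences of unions of cells. A
general $\Lambda$ lies between two unions of cells that differ by $o(N_B)$
bonds. The spaces ${\cal K}$ are nested, and the two centered sums differ by
$o(\sqrt{N_B})$ in norm. Thus Eq.~(\ref{eq:lim}) holds for every van Hove
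sequence, and $G(\Lambda)/N_B\to\gamma:=\Gamma-v$.

For the energy this proves Eq.~(\ref{eq:main4}), with $c=k_B\beta^2\gamma$ and
$c^+=k_B\beta^2\gamma^+$. Here $c^+>0$ because reversing an interior spin
changes the energy with positive probability.

It suffices to prove Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}) for a special
class of such $W$. Fix $M>1$, and call a cell regular if all its nonzero
$|X_e|$ lie in $[1/M,M]$. Call $w$ regular if it is bounded and vanishes when
the cell is not regular. Given $\Phi$, we enlarge the cell, discard the terms
that do not lie in a single complete cell, and truncate the rest. A sum of $n$
terms of $\Phi$ has variance $O(n)$. Therefore, for any $\epsilon>0$, this
produces a regular $w$ with $\limsup\Var(\Phi-W)/N_B\le\epsilon^2$. Replacing
$\Phi$ by $W$ moves $\bar\mu$ by at most $\epsilon+o(1)$ in $d_2$, and it moves
$\mu_J$ by at most this amount in root mean square. The limiting standard
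deviations of the approximations thus converge as $\epsilon\to0$, and the
result for $\Phi$ follows. From now on $w$ is regular.

Fix $L$. Divide the complete cells of $\Lambda$ into blocks $\Lambda_i$, which
are translates of $B_L$ except for $o(N_B)$ single cells. Write
$W_i=W_{\Lambda_i}$, $\F_i=\F_{\Lambda_i}$ and $\F=\F_\Lambda$. Let
$\G\subset\F$ be generated by all the $\F_i$. Then
$\E(W|\G)=\sum_i\E(W_i|\F_i)$, and $D_0=\E(W|\F)-\E(W|\G)$ satisfies
\begin{equation}
 \|D_0\|^2=V(\Lambda)-\sum_iV(\Lambda_i)=(\epsilon_L+o(1))N_B ,\qquad
 \epsilon_L=v-\frac{V(B_L)}{|B_L|} .
 \label{eq:local}
\end{equation}
By Eq.~(\ref{eq:lim}), $\epsilon_L\to0$ as $L\to\infty$. The terms
$\E(W_i|\F_i)$ are independent and bounded. The classical central limit
theorem, followed by $L\to\infty$, proves Eq.~(\ref{eq:main2}).

The fixed boundary can be finished at once. Let $\G^+$ be generated by the
$\F^+_{\Lambda_i}$ and by the $X_e$ outside the blocks. Then
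$\G^+\supset\F^+_\Lambda$, and
\begin{equation}
 \|\E(W|\G^+)-\langle W\rangle^+\|^2=G^+(\Lambda)-\sum_iG^+(\Lambda_i).
 \label{eq:localplus}
\end{equation}
For large $L$ this is an arbitrarily small multiple of $N_B$, which gives the
analogue of Eq.~(\ref{eq:main2}). Conditionally on $\G^+$, the variable
$W-\E(W|\G^+)$ is a sum of independent, bounded, centered terms. By the law of
large numbers, its conditional variance divided by $N_B$ tends to
$G^+(B_L)/|B_L|$. After division by $\sqrt{N_B}$, its conditional law therefore
tends to the Gaussian of this variance, in mean square $d_2$ distance. Since
$d_2^2$ is convex under mixing, the same is true conditionally on
$\F^+_\Lambda$. Equation~(\ref{eq:localplus}) and $L\to\infty$ give the
analogue of Eq.~(\ref{eq:main1}).

That argument fails for the free boundary, because $\F$ is finer than $\G$. The
frustration between the blocks could change the shape of the thermal
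distribution without changing its mean. We exclude this by adding noise.

Let $X'_e=\eta_eX_e$, where the law of the random signs $\eta$ given $X$
depends only on the strengths $|X_e|$. For $F\in L^2$ put
$F'(X')=\E(F(X)|X')$. Let $\E'$ and $\|\cdot\|'$ refer to the law of $X'$. Then
\begin{equation}
 \|\E'(F'|\F)\|'\le\|\E(F|\F)\| .
 \label{eq:noise}
\end{equation}
Indeed, let $g$ be $\F$-measurable. Multiplication by $\eta$ commutes with
gauge transformations, so $\bar g(X)=\E(g(\eta X)|X)$ is also $\F$-measurable,
and $\|\bar g\|\le\|g\|'$. Hence
$\E'(gF')=\E(\bar gF)\le\|g\|'\,\|\E(F|\F)\|$, which is Eq.~(\ref{eq:noise}).

Next we find perturbations of the Hamiltonian that can be produced by noise.
Fix the strengths in a regular cell with $k$ nonzero bonds. Their signs have
the law $\pi(\tau)=2^{-k}\prod_e(1+\tau_e\tanh\beta|X_e|)$ on the group
$\{\pm1\}^k$. Put
\begin{equation}
 \pi_s=\frac{\pi\,e^{sw}}{\pi(e^{sw})},
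\end{equation}
where $\pi(f)$ denotes the mean of a function $f$. Convolution with $\pi$ has
the eigenvalues $\prod_{e\in I}\tanh\beta|X_e|$, with $I$ running over the
subsets of the nonzero bonds. Its inverse is therefore bounded uniformly over
regular cells. Hence $\pi_s=\pi*\nu_s$ for a unique signed measure $\nu_s$ of
total mass one, and uniformly
\begin{equation}
 \nu_s=\delta_{\rm id}+s\dot\nu+O(s^2),\qquad
 \pi*\dot\nu=(w-\pi(w))\,\pi .
\end{equation}
On a cell that is not regular we have $\pi_s=\pi$ and take
$\nu_s=\delta_{\rm id}$. Call $w$ admissible if $\nu_s\ge0$ for all
sufficiently small $s\ge0$, uniformly in the strengths.

Let $w^*=2^{-k}/\pi(\tau)$ on regular cells, and $w^*=0$ otherwise. For $w^*$,
the measure $\dot\nu$ is the uniform law minus $\delta_{\rm id}$, so it equals
$2^{-k}$ away from the identity. Since $\dot\nu$ is linear in $w$, every
regular $w$ has a $\theta_0>0$ such that
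\begin{equation}
 w^*+\theta w\ \text{ is admissible for }|\theta|<\theta_0 .
 \label{eq:cone}
\end{equation}

Suppose for the moment that $w$ itself is admissible. Let $\E_s$ and
$\|\cdot\|_s$ refer to the product measure in which $\pi$ is replaced by
$\pi_s$ in every complete cell, the law of the strengths being unchanged. This
is the law of $X'$ when $\eta$ is drawn from $\nu_s$ independently in each
cell. Put
\begin{equation}
 \zeta_{i,s}=W_i-\E_s(W_i|\F_i),\qquad
 D_s=\E_s(W|\F)-\E_s(W|\G)=\E_s\Bigl(\sum_i\zeta_{i,s}\Big|\F\Bigr).
\end{equation}
Apply Eq.~(\ref{eq:noise}) to $F=\sum_i\zeta_{i,0}$. By independence,
$F'=\sum_i\zeta'_i$, where $\zeta'_i=\E(\zeta_{i,0}(X)|X')$ depends only on the
block $\Lambda_i$. Given $X'$, the probability that a cell was left unchanged
is $\nu_s({\rm id})\pi/\pi_s=1-O(s)$. So $\zeta'_i$ and $\zeta_{i,s}$ both
differ from the function $\zeta_{i,0}$ by $O_L(s)$ uniformly, where $O_L$
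allows a constant depending on $L$. Under $\E_s$, the differences
$\zeta'_i-\zeta_{i,s}$ are independent and centered. Therefore
\begin{equation}
 \|D_s\|_s\le\|D_0\|+O_L(s\sqrt{N_B}).
 \label{eq:Ds}
\end{equation}

Fix $h>0$ and let $0\le s\le h/\sqrt{N_B}$. Let $\ell_s$ be the density of the
original measure with respect to the perturbed one. Hoeffding's lemma gives
$\pi(e^{sw})\pi(e^{-sw})\le\exp(s^2\|w\|_\infty^2)$ in each cell, so
$\|\ell_s\|_s^2=\E\,\ell_s\le\exp(h^2\|w\|_\infty^2)$. This bound does not
depend on $L$. The Cauchy--Schwarz inequality and Eqs.~(\ref{eq:local}) and
(\ref{eq:Ds}) now give, uniformly in $s$,
\begin{equation}
 \E|D_s|\le e^{h^2\|w\|_\infty^2/2}
 \bigl(\sqrt{\epsilon_L}+o(1)\bigr)\sqrt{N_B}.
 \label{eq:DsL1}
\end{equation}

The normalizations $\pi(e^{sw})$ are $\G$-measurable. Hence $D_s$ is the
derivative in $s$ of $\ln\E(e^{sW}|\F)-\ln\E(e^{sW}|\G)$, and integration gives
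\begin{equation}
 \ln\bigl\langle e^{s(W-\langle W\rangle)}\bigr\rangle
 =\sum_i\ln\E(e^{s\zeta_{i,0}}|\F_i)+\int_0^s(D_{s'}-D_0)\,ds' .
\end{equation}
Set $s=h/\sqrt{N_B}$. The sum equals
$\frac12s^2\sum_i\Var(W_i|\F_i)+O_L(s^3N_B)$. By the law of large numbers it
tends in the mean to $\frac12h^2(\gamma+\epsilon_L)$. By Eq.~(\ref{eq:DsL1}),
the mean absolute value of the integral is asymptotically at most a constant
times $\sqrt{\epsilon_L}$, with a constant independent of $L$. Letting
$L\to\infty$, we find for every admissible $w$ and every $h>0$ that
\begin{equation}
 \Bigl[\,\Bigl|\ln\bigl\langle e^{h(W-\langle W\rangle)/\sqrt{N_B}}\bigr\rangle
 -\tfrac12\gamma(w)h^2\Bigr|\,\Bigr]\to0 .
 \label{eq:mgf}
\end{equation}

Now let $w$ be any regular function, and let $W^*$ be the sum formed from
$w^*$. The limit $\gamma(\cdot)$ is a nonnegative quadratic form, being a limit
of such forms. Consider the joint thermal law of
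$(W^*-\langle W^*\rangle,\,W-\langle W\rangle)/\sqrt{N_B}$. By
Eqs.~(\ref{eq:cone}) and (\ref{eq:mgf}), its Laplace transform tends in
probability to that of a fixed centered Gaussian at each point of the open cone
$\{(h,h\theta):h>0,\ |\theta|<\theta_0\}$.

Any subsequence has a further subsequence along which this convergence holds
almost surely on a countable dense subset of the cone. By convexity it then
holds on the whole cone. Tilt the laws exponentially by one point of the cone.
The tilted laws have Laplace transforms that converge near the origin, so they
converge weakly to the tilted Gaussian. Undoing the tilt gives convergence on
continuous test functions of compact support. The limit has mass one, so the
convergence is weak. Thus $\mu_J\to{\cal N}(\gamma)$ weakly, almost surely
along the subsequence.

The second moment $m_J$ of $\mu_J$ then satisfies $\liminf m_J\ge\gamma$. We
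also know that $[m_J]=G(\Lambda)/N_B\to\gamma$. By bounded convergence,
\begin{equation}
 [\,|m_J-\gamma|\,]=[m_J-\gamma]+2[\max(\gamma-m_J,0)]\to0 .
\end{equation}
It follows that $d_2(\mu_J,{\cal N}(\gamma))\to0$ in probability. Its square is
at most $2m_J+2\gamma$, which is uniformly integrable. This proves
Eq.~(\ref{eq:main1}). Finally, Eq.~(\ref{eq:main3}) follows from
Eq.~(\ref{eq:main1}) for the energy, because
$|\sqrt{m_J}-\sqrt\gamma|\le d_2(\mu_J,{\cal N}(\gamma))$. The proof of the
main result is complete.

We turn to consequences for the specific heat. Taking single bonds in
Eq.~(\ref{eq:Csub}) gives, for the model (\ref{eq:model}) on any graph,
\begin{equation}
 C\le k_BN_B\Bigl\{\frac{pq}{p+q}\ln^2\frac pq
 +\frac{ru}{r+u}\ln^2\frac ru\Bigr\}.
\end{equation}
This is what Nishimori's argument gives when the strengths are held fixed. It
is an equality on trees with a free boundary. It lies below the bound of
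Ref.~\citen{Y} by $k_B\beta^2N_B\Var(|J_e|\tanh\beta|J_e|)$, which is positive
when $|a|\ne1$.

Larger clusters also improve the bound for the conventional $\pm J$ model. On
the hypercubic lattice with $d\ge2$, give each plaquette the weight $1/(2d-2)$,
and make up the weights at the boundary with single bonds. Put
$K_e=\beta|J_e|$ and $t_e=\tanh K_e$ for the four bonds of a plaquette. Given
the strengths, its frustration is a single sign with mean $\prod_et_e$.
Projecting the energy on this sign, we obtain
\begin{equation}
 \frac c{k_B}\le\bigl[K_1^2(1-t_1^2)\bigr]-\frac14\left[
 \frac{\bigl(\sum_eK_e(1-t_e^2)\prod_{e'\ne e}t_{e'}\bigr)^2}{1-\prod_et_e^2}
 \right].
\end{equation}
For $|a|=1$ this is Nishimori's bound multiplied by
$1-4t^6/\{(1+t^2)(1+t^4)\}$, where $t=\tanh\beta J$. The factor is about $0.59$
at $t=0.78$, close to the estimated multicritical point of the square lattice
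\cite{HPPV}. By Eq.~(\ref{eq:lim}), the bounds from growing cubes converge to
$c$ itself.

The constants $c^+$ and $c$ also control quantities that involve no boundary. A
torus contains a cube that covers all but $o(N_B)$ of its bonds. So
Eq.~(\ref{eq:Csub}) places all limit points of its mean specific heat per bond
in $[c^+,c]$. Next let $\psi(\beta')=\lim N_B^{-1}[\ln Z(\beta')]$, where $Z$
is the partition function and $P$ is held fixed. We have
$[\ln Z(\beta+s)-\ln Z(\beta)]=\E\ln\E(e^{-s{\cal H}}|\F)$. By Jensen's
inequality, this increases when $\F$ is replaced by $\G$ and decreases when it
is replaced by $\G^+$. For $\Lambda$ tiled by copies of $B_L$, both bounds are
sums over the blocks. We take the thermodynamic limit, expand one block to
second order in $s$, and let $L\to\infty$. This gives
\begin{equation}
 c^+-o(1)\le\frac{2k_B\beta^2}{s^2}
 \bigl\{\psi(\beta+s)-\psi(\beta)-s[J_e]\bigr\}\le c+o(1)
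 \qquad(s\to0).
 \label{eq:psi}
\end{equation}

Equation~(\ref{eq:noise}) restricts the possible singularities of $c$. In the
model (\ref{eq:model}), vary $\beta$ with $J$, $a$ and $p+q$ fixed. The law at
$\beta'<\beta$ is obtained from that at $\beta$ by reversing each nonzero bond
with probability $\frac12(1-\tanh\beta'|J_e|/\tanh\beta|J_e|)$. Apply
Eq.~(\ref{eq:noise}) to $F={\cal H}-\E{\cal H}$. Then
$F'-({\cal H}-\E'{\cal H})$ is a sum of independent centered terms of size
$O(\beta-\beta')$. Hence, on compact intervals of $\beta>0$,
\begin{equation}
 \sqrt{v(\beta')}\le\sqrt{v(\beta)}+O(\beta-\beta').
\end{equation}
So $\sqrt v$ is the sum of a nondecreasing function and a linear one. It is
lower semicontinuous by Eq.~(\ref{eq:lim}), and therefore left continuous. Now
$c=k_B\beta^2(\Var\,J_e-v)$. Thus $c$ has locally bounded variation along the
Nishimori line and is continuous from the high-temperature side. It has at most
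countably many jumps, and it can only jump downward on cooling.

There is a simple criterion for $c^+=c$ on the hypercubic lattice. Let $Q$ be
the set of bonds of the cube of sites of radius $R$ around an end of a bond
$e$, and put $\Delta(R)=\|\E(X_e|\F^+_Q)-\E(X_e|\F_Q)\|$. Then
\begin{equation}
 \Delta(R)=o(R^{-d/2})\quad\Longrightarrow\quad c^+=c .
 \label{eq:crit}
\end{equation}
Indeed, for $\Lambda\supset Q$ we have
$\F_Q\subset\F_\Lambda\subset\F^+_\Lambda$, and the last field is contained in
the one generated by $\F^+_Q$ and the bonds outside $Q$. So
$\|\langle X_e\rangle^+-\langle X_e\rangle\|\le\Delta(R)$. Take for $\Lambda$ a
cube of side about $R/\epsilon$. The energy of the bonds within distance $R$ of
its surface has variance $O(\epsilon N_B)$. Therefore
\begin{equation}
 \sqrt{G(\Lambda)-G^+(\Lambda)}
 =\|\langle{\cal H}\rangle^+-\langle{\cal H}\rangle\|
 \le N_B\Delta(R)+O(\sqrt{\epsilon N_B}).
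\end{equation}
Letting $R\to\infty$ and then $\epsilon\to0$ proves Eq.~(\ref{eq:crit}).
Wherever $c^+=c$, Eq.~(\ref{eq:psi}) identifies $c$ with the specific heat of
the infinite system. In the model (\ref{eq:model}), $c$ is also continuous
there, since $c$ is upper semicontinuous and $c^+\le c$ is lower semicontinuous.

As a special case, take the conventional $\pm J$ model on the hypercubic
lattice with $d\ge2$. Let $\rho$ be the probability of an antiferromagnetic
bond. We show that, for sufficiently small $\rho$,
\begin{equation}
 c^+=c=\frac{4k_B}d\binom{2d}{d+1}\rho^{\,d+1}
 \Bigl(\ln\frac{1-\rho}\rho\Bigr)^2\bigl(1+O(\rho)\bigr).
 \label{eq:low}
\end{equation}
The bound of Refs.~\citen{N1,Y} is $k_B\rho(1-\rho)\ln^2\{(1-\rho)/\rho\}$ per
bond, which is larger by a factor of order $\rho^{-d}$.

To check Eq.~(\ref{eq:crit}), let $X$ and $\tilde X$ be conditionally
independent copies given $\F_Q$, and put $f=\E(X_e|\F_Q^+)$. Then
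$\Delta(R)^2=\E\{f(X)(X_e-\tilde X_e)\}$. Call two bonds adjacent if they share
a plaquette. When $X_e\ne\tilde X_e$, let ${\cal D}$ be the component of $e$
among the bonds where the copies differ. If ${\cal D}$ does not touch the
surface of $Q$, it meets every plaquette an even number of times. It is then
the edge boundary of a set of interior sites. Exchanging the copies on
${\cal D}$ preserves their joint weight, ${\cal D}$ and $f(X)$, and reverses
$X_e-\tilde X_e$. These configurations therefore cancel.

Otherwise ${\cal D}$ contains a connected set of $R$ bonds including $e$. There
are at most $\kappa^R$ such sets, with $\kappa$ depending only on $d$. On such
a set, one of the copies has at least $R/2$ negative bonds, and each copy
separately has the product law. Hence
$\Delta(R)^2\le4J^2(2\kappa\sqrt\rho)^R$, and $c^+=c$ for small $\rho$.

To evaluate $c$, write ${\cal H}=-JN_B+2Jn$, where $n$ is the number of
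negative $X_e$. Let $n_i$ count those at the site $i$, and let $b$ be the
probability that $n_i=d+1$. Thus $b=\binom{2d}{d+1}\rho^{d+1}(1+O(\rho))$. It
suffices to show that the mean thermal variance of $n$ per site tends to
$4b(1+O(\rho))$.

For the lower bound, define at each interior site
\begin{equation}
 f_i={\bf 1}\{n_i=d+1\}-\Bigl(\frac\rho{1-\rho}\Bigr)^2{\bf 1}\{n_i=d-1\}.
\end{equation}
The gauge transformation at $i$ shows that $\langle f_i\rangle=0$ and
$\E(nf_i)=2b$. Also $\E f_i^2=b(1+O(\rho))$. The mean $\E(f_if_j)$ is
$O(\rho^{2d+1})$ for neighboring sites and zero for other distinct sites. The
inequality $\E\,\Var(n|\F)\ge\{\E(n\sum_if_i)\}^2/\|\sum_if_i\|^2$ gives the
lower bound.

For the upper bound we use $\E\,\Var(n|\F)\le\Var(n-U)$ with a local
$\F$-measurable $U$. Group the frustrated plaquettes into clusters by linking
those within a large fixed distance $R_0(d)$. Assign to a cluster the least
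number of negative bonds that frustrate exactly its plaquettes, if this number
is at most $d+1$, and assign zero otherwise. Let $U$ be the total. Only
clusters of bounded diameter contribute, so $U$ is a sum of translates of a
local function. In a finite system we keep the translates supported in
$\Lambda$.

Suppose that the negative bonds of the infinite lattice form a set $\Omega$
with $|\Omega|\le d+1$. Let $\Omega^*$ be a smallest set with the same
frustrated plaquettes. Different components of $\Omega^*$ frustrate disjoint
sets of plaquettes, each lying in one cluster. By minimality, the components
belonging to a cluster form a smallest set for that cluster. Hence
$U=|\Omega^*|$.

If $|\Omega^*|<|\Omega|$, the symmetric difference of the two sets is the edge
boundary of a finite set of sites, and it has at most $2d+1$ bonds. A set of
two or more sites has at least $4d-2\ge2d+2$ boundary bonds, so the set is a
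single site. Consequently $n-U=2$ if $\Omega$ consists of $d+1$ bonds at one
site, and $n-U=0$ otherwise.

Now draw the negative bonds at random in a large cube, keeping the outside
positive. The variance of $n-U$ per site is a polynomial in $\rho$ of bounded
degree, whose coefficients tend to their bulk values. By the preceding
paragraph, the bulk polynomial begins with $4\binom{2d}{d+1}\rho^{d+1}$. This
proves Eq.~(\ref{eq:low}).

In summary, the specific heat of the extended $\pm J$ model has a self-averaging
thermodynamic limit at every point satisfying the Nishimori condition. The
fluctuation of each local gauge-invariant observable splits into a thermal
Gaussian part and a sample-to-sample Gaussian part. The main result covers the
conventional model ($|a|=1$), the diluted model ($a=0$), the irrational model
and Gaussian interactions. We have not shown that $c^+=c$ at every temperature,
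and we have not excluded a downward jump of $c$ at the multicritical point. The
limit theorems are proved for free and fixed boundaries; for periodic
boundaries we have given only bounds on the mean specific heat.

We end by recording what is taken from earlier work. Equations~(\ref{eq:cond})
and (\ref{eq:sum}) are known in substance \cite{N1,NFO,Iba}. For the
conventional model, $\Var\,\langle{\cal H}\rangle$ is the Fisher information
that the frustration carries about $\beta$. From this viewpoint,
Eq.~(\ref{eq:super}) adapts the method of Refs.~\citen{ABBN,MB} for Fisher
information inequalities. Equation~(\ref{eq:noise}) is the usual decrease of
Fisher information under noise, and Eq.~(\ref{eq:mgf}) is a form of Le Cam's
local asymptotic normality \cite{LC}. The use of Laplace transforms away from
the origin is standard \cite{MRS}, and the exchange of two copies follows
Ref.~\citen{vdB}. The step specific to this Letter is to combine the first two
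tools: superadditivity makes thermal averages nearly local, and noise preserves
this property on an open cone of perturbations. To our knowledge,
Eqs.~(\ref{eq:main1})--(\ref{eq:main4}) are new even for the conventional
$\pm J$ model.

\begin{thebibliography}{99}
\bibitem{LH} P.~Le Doussal and A.~B.~Harris, Phys.\ Rev.\ Lett.\ \textbf{61}
(1988), 625.
\bibitem{N1} H.~Nishimori, Prog.\ Theor.\ Phys.\ \textbf{66} (1981), 1169.
\bibitem{N2} H.~Nishimori, \textit{Statistical Physics of Spin Glasses and
Information Processing} (Oxford University Press, 2001).
\bibitem{Y} C.~Yamaguchi, \textit{Analysis of an Extended $\pm J$ Ising Spin
Glass Model by Using a Gauge Symmetry}, arXiv preprint (August 2011).
\bibitem{AMMP} C.~Amoruso, E.~Marinari, O.~C.~Martin and A.~Pagnani,
Phys.\ Rev.\ Lett.\ \textbf{91} (2003), 087201.
\bibitem{NFO} H.~Nishimori, C.~Falvo and Y.~Ozeki, \textit{Energy fluctuations
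at the multicritical point in two-dimensional spin glasses}, cond-mat/0207694.
\bibitem{CGN} P.~Contucci, C.~Giardin\`a and H.~Nishimori, \textit{Spin Glass
Identities and the Nishimori Line}, arXiv:0805.0754.
\bibitem{CC} S.~Chatterjee and N.~Crawford, \textit{Central Limit Theorems for
the Energy Density in the Sherrington-Kirkpatrick Model}, arXiv:0810.3279.
\bibitem{CCM} F.~Camilli, P.~Contucci and E.~Mingione, \textit{Central limit
theorem for the overlaps on the Nishimori line}, arXiv:2305.19943.
\bibitem{Ch} S.~Chatterjee, \textit{Central limit theorem for the free energy
of the random field Ising model}, arXiv:1710.09013.
\bibitem{N3} H.~Nishimori, \textit{Exact mapping of a spin glass with
correlated disorder to the pure Ising model}, arXiv:2602.22657.
\bibitem{Iba} Y.~Iba, \textit{The Nishimori line and Bayesian Statistics},
cond-mat/9809190.
\bibitem{Ho} W.~Hoeffding, Ann.\ Math.\ Statist.\ \textbf{19} (1948), 293.
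\bibitem{MB} M.~Madiman and A.~Barron, IEEE Trans.\ Inf.\ Theory \textbf{53}
(2007), 2317.
\bibitem{HPPV} M.~Hasenbusch, F.~Parisen Toldin, A.~Pelissetto and E.~Vicari,
Phys.\ Rev.\ E \textbf{77} (2008), 051115.
\bibitem{ABBN} S.~Artstein, K.~Ball, F.~Barthe and A.~Naor,
J.\ Amer.\ Math.\ Soc.\ \textbf{17} (2004), 975.
\bibitem{LC} L.~Le Cam, \textit{Asymptotic Methods in Statistical Decision
Theory} (Springer, 1986).
\bibitem{MRS} A.~Mukherjea, M.~Rao and S.~Suen, Statist.\ Probab.\ Lett.\
\textbf{76} (2006), 1185.
\bibitem{vdB} J.~van den Berg, Commun.\ Math.\ Phys.\ \textbf{152} (1993), 161.
\end{thebibliography}

\end{document}
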